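# All long living resonances of nontrapping surfaces of revolution with a cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider surfaces of revolution with a conic end and a hyperbolic cusp, whose profile has a jump in its $j$th derivative. For every $j$ we locate all high energy resonances in any logarithmic neighborhood of the real axis, uniformly in the Fourier mode. The limiting decay rates fill a half line, and the resonances in a strip obey a two term Weyl law whose exponent varies continuously with the width of the strip. This answers two questions of Datchev, Kang, and Kessler. We also show that Datchev's resonance free strips for smooth nontrapping surfaces with cusps cannot be enlarged.

---

Let $a<0<b$ and $R\ge1$. Let $X=\mathbb R\times S^1$ carry the metric $g=dr^2+f(r)^2d\theta^2$, where $f$ is continuous on $\mathbb R$, smooth on $(-\infty,0]$, and
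$$
f(r)=e^{-br}\ \text{ for } r\ge0,\qquad f'(r)=a\ \text{ for } r\le -R,\qquad f'<0\ \text{ on }(-\infty,0]. \tag{1.1}
$$
Let $j\ge1$ be the order of the first derivative of $f$ that jumps at $0$, and put
$$
\beta=f^{(j)}(0-)-f^{(j)}(0+)\neq0 .
$$
If $f$ is smooth, put $j=\infty$. For $j\ge2$ the geodesic flow is nontrapping (Lemma 2.1).

*Resonances* are the poles of the continuation of $(\Delta_g-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ from $\operatorname{Im}\lambda>0$ to $\operatorname{Re}\lambda>b/2$. We count them with multiplicity over all Fourier modes $e^{im\theta}$.

Datchev, Kang, and Kessler [DKK] treated the profile with $f=1+ar$ for $r\le0$. There $(j,\beta)=(1,a+b)$ if $a+b\ne0$, and $(j,\beta)=(2,-b^2)$ otherwise. For each fixed $m>0$ they found a sequence of resonances with $\operatorname{Im}\lambda\to-bj/2$. They asked whether higher regularity increases the decay rate, and they asked for *all* the long living resonances, meaning those with bounded imaginary part. We answer both questions.

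For $j<\infty$ and $0<m<t$, put $c_0=(2^{j+1}/|\beta|)^{1/j}$ and
$$
\begin{gathered}
\ell(t,m)=\operatorname{arccosh}\frac tm,\qquad S(t,m)=\frac{t\,\ell(t,m)-\sqrt{t^2-m^2}}{b},\\
\Lambda(t,m)=j\log(c_0t)+\frac{j+2}2\log\Big(1-\frac{m^2}{t^2}\Big).
\end{gathered}
$$
Note that $\partial_tS=\ell/b>0$. Define $\vartheta\in[0,1)$ by $e^{2\pi i\vartheta}=i^{j-1}\operatorname{sgn}\beta$. For integers $m,k\ge1$, define $t_{m,k}>m$ by
$$
S(t_{m,k},m)=\pi(k+\vartheta).
$$

**Theorem 1.** *Let $j<\infty$.*

*(a) For each $\varepsilon\in(0,1/2)$ there is $T_0$ with the following property. If $t=t_{m,k}\ge T_0$ and $m\le(1-\varepsilon)t$, then each of the modes $\pm m$ has a simple resonance*
$$
\lambda_{m,k}=t-i\,\frac{b\,\Lambda(t,m)}{2\,\ell(t,m)}+O\Big(\frac{\log^2t}{t}\Big). \tag{1.2}
$$
*The remainder is uniform in $m$ and $k$, and for fixed $m$ these resonances are distinct.*

*(b) For each $M>0$ there are $\varepsilon$ and $T_1$ such that every resonance, of any mode, with $\operatorname{Re}\lambda\ge T_1$ and $\operatorname{Im}\lambda\ge-M\log\operatorname{Re}\lambda$ is one of those in (a).*

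For fixed $m$ we have $t_{m,k}=\pi b\frac{k}{\log k}\big(1+O(\frac{\log\log k}{\log k})\big)$, and (1.2) gives
$$
\operatorname{Im}\lambda_{m,k}=-\frac{bj}2-\frac{b\log(2m^j/|\beta|)}{2\log(2t_{m,k}/m)}+O\Big(\frac{\log^2t_{m,k}}{t_{m,k}}\Big). \tag{1.3}
$$
This sharpens the theorem of [DKK] and extends it to every $j$. However, most long living resonances belong to modes that grow with the energy. Let $N_\gamma(T)$ be the number of resonances with $b\le\operatorname{Re}\lambda\le T$ and $\operatorname{Im}\lambda\ge-\gamma$.

**Theorem 2.** *Let $j<\infty$.*

*(a) The finite limits of $\operatorname{Im}\lambda$ along sequences of resonances with $\operatorname{Re}\lambda\to\infty$ are exactly the points of $(-\infty,-bj/2]$. In particular, $N_\gamma$ is bounded if $\gamma<bj/2$.*

*(b) If $\gamma>bj/2$ and $\sigma=bj/(2\gamma)$, then*
$$
N_\gamma(T)=\frac{4c_0^{-\sigma}\,T^{2-\sigma}}{\pi b(2-\sigma)}\Big(\sigma\log(c_0T)+\frac{2-2\sigma}{2-\sigma}\Big)+O\big((T+T^{2-3\sigma})\log T\big).
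$$

*(c) If $M>0$ and $s=bj/(2M)$, the number of resonances with $b\le\operatorname{Re}\lambda\le T$ and $\operatorname{Im}\lambda\ge-M\log\operatorname{Re}\lambda$ is*
$$
\frac{T^2}{\pi b}\big(s\operatorname{sech}s+\arcsin(\operatorname{sech}s)\big)+O\Big(\frac{T^2}{\log T}\Big).
$$

A single mode contributes $O(T\log T)$ to $N_\gamma(T)$, whereas the exponent in (b) takes every value in $(1,2)$. As $M\to\infty$, the coefficient of $T^2$ in (c) tends to $1/(2b)$, which is the area of the cusp divided by $4\pi$.

Datchev [D1] proved that smooth nontrapping manifolds with a cusp and a funnel are free of resonances in every strip at high energy. The basic examples are nonpositively curved, compactly supported perturbations of the parabolic cylinder $f=e^{-r}$. He left open the problem of finding the maximal resonance free region. Our last result shows that nothing larger than strips holds for the whole class.

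**Theorem 3.** *(a) If $j=\infty$, then $N_\gamma$ is bounded for every $\gamma$.*

*(b) Let $\omega:[0,\infty)\to(0,\infty)$ be continuous and tend to infinity. Let $f_*$ be either $e^{-br}$ or a smooth function obeying (1.1), and put*
$$
\mathcal U=\{h\in C^\infty(\mathbb R;\mathbb R):\ \operatorname{supp}h\subset[-R,0],\ (f_*+h)'<0\}.
$$
*For all $h$ in a dense $G_\delta$ subset of $\mathcal U$, the smooth nontrapping surface with profile $f_*+h$ has resonances $\lambda_k$ with $\operatorname{Re}\lambda_k\to\infty$ and $\operatorname{Im}\lambda_k>-\omega(\operatorname{Re}\lambda_k)$.*

When $f_*=e^{-r}$ and $h$ is small, the curvature is negative and [D1] applies. Thus the $\log\log$ region suggested for surfaces of revolution in the arXiv version of [D1] fails in general, as does the logarithmic region stated in the earlier preprint [D0].

Formula (1.2) has a dynamical reading. A geodesic with angular momentum $m/t$ spends time $2\ell/b$ in the cusp, and the circle $r=0$ reflects it back with amplitude $e^{-\Lambda}$. So (1.2) is a Sabine law, of the kind Galkowski [G] proved for transmission problems. Reflection by a jump in a higher derivative is classical; see Berry [B] and Zworski [Z].

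The closest analogue of Theorem 1 is due to Gannot and Wunsch [GW, Theorem 2], for piecewise smooth semiclassical potentials on the line. There, as for the cone points of Hillairet and Wunsch [HW], travel times are bounded and the resonances lie at logarithmic depth. For hyperbolic manifolds, upper bounds whose exponent depends on the width of the strip were proved by Dyatlov [Dy]. Baire category arguments were applied to resonances by Christiansen and Hislop [CH].

As in [DKK], we separate variables and match Bessel functions. The WKB method in Riccati form (see [B, GW]), whose use for higher $j$ was proposed in [DKK], gives a quantization condition that is uniform for $m\le(1-\varepsilon)\operatorname{Re}\lambda$. For the remaining modes we avoid turning point asymptotics by using a monotone energy of Sonin–Morawetz type. Resonances lying below every logarithmic curve are not studied here.

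## 2. Proof of Theorems 1 and 2

**Lemma 2.1.** *If $j\ge2$, every maximally extended geodesic is unbounded.*

*Proof.* Since $f\in C^{1,1}$, the flow is well defined. The quantity $q=f^2\dot\theta$ is conserved, and $\ddot r=q^2f'/f^3$. If $q=0$, then $r$ is affine and nonconstant. If $q\neq0$ and $r$ were bounded, then $\ddot r$ would be bounded above by a negative constant, which is impossible. ∎

On the mode $e^{im\theta}$ the Laplacian acts as
$$
P(m)=-f^{-1}\partial_rf\partial_r+m^2f^{-2},
$$
so we may take $m\ge0$. For $\operatorname{Re}\lambda>b/2$ put $\mu=(\lambda^2/b^2-1/4)^{1/2}$. All roots and logarithms are principal. Let $\psi$ and $\phi$ be the $C^1$ solutions of $(P(m)-\lambda^2)u=0$ with
$$
\psi=H^{(1)}_{m/|a|}\big(\lambda f(r)/|a|\big)\ \text{ for } r\le-R,\qquad \phi=e^{br/2}K_{i\mu}(me^{br}/b)\ \text{ for } r\ge0 .
$$
For $m=0$, take $\phi=e^{br/2+ib\mu r}$ instead. Both solutions are holomorphic in $\lambda$. For $m\geq 1$, $\phi$ and $\phi'$ decay double exponentially as $r\to\infty$.

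When $\operatorname{Im}\lambda>0$, $\psi$ and $\phi$ lie in $L^2(f\,dr)$ near $-\infty$ and $+\infty$ respectively. The kernel of $(P(m)-\lambda^2)^{-1}$ with respect to $f\,dr$ is then
$$
-\psi(\min\{r,r'\})\,\phi(\max\{r,r'\})/W_m(\lambda),\qquad W_m=f(\psi\phi'-\psi'\phi). \tag{2.1}
$$
By self-adjointness, $W_m\ne0$ for $\operatorname{Im}\lambda>0$. The *resonances of the mode $m$* are the zeros of $W_m$, counted with their order. We write
$$
p=f\psi'/\psi,\qquad \kappa=(\lambda^2f^2-m^2)^{1/2},\qquad\text{so that}\qquad fp'+p^2+\kappa^2=0. \tag{2.2}
$$

**Lemma 2.2.** *If $m\ge\max\{|a|,\,2e^\pi f(-R)|\lambda|\}$, then $W_m(\lambda)\ne0$. The resolvent of $\Delta_g$ continues meromorphically to $\operatorname{Re}\lambda>b/2$, and its poles are the zeros of the $W_m$.*

*Proof.* Let $R'\ge R$ and $m\ge\max\{|a|,2e^\pi f(-R')|\lambda|\}$. By Lemma A.1(a), $\psi(-R')\neq0$ and $\operatorname{Re}p(-R')\ge0$.

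Suppose that $(P(m)-\lambda^2)u=v$ with $\operatorname{supp}v\subset[-R',R']$, and that $u$ is a multiple of $\psi$ to the left of this interval and of $\phi$ to its right. Integration by parts gives
$$
\begin{aligned}
\operatorname{Re}\int v\bar u f\,dr&=\operatorname{Re}p(-R')\,|u(-R')|^2+\int_{-R'}^\infty\Big(|u'|^2+\Big(\frac{m^2}{f^{2}}-\operatorname{Re}\lambda^2\Big)|u|^2\Big)f\,dr\\
&\ge\frac{m^2}{2f(-R')^2}\int_{-R'}^\infty|u|^2f\,dr .
\end{aligned}
$$
Taking $v=0$ proves the first claim. For general $v$, we see that the operators (2.1), cut off to $[-R',R']$, have norm $O(m^{-2})$ as $m\to\infty$, locally uniformly in $\lambda$. This proves the second claim. ∎

Given $M>0$ and $\varepsilon\in(0,1/2)$, we now write $t=\operatorname{Re}\lambda$ and
$$
\Omega=\{\lambda:\ t>T_0,\ |\operatorname{Im}\lambda|<M\log t\},\qquad \Omega_m=\{\lambda\in\Omega:\ m<(1-\varepsilon)t\}.
$$
Here $T_0$ is large, depending on $f$, $M$ and $\varepsilon$. All estimates are uniform in $\lambda$ and $m$. The notation $\mathcal O(t^s)$ denotes a function of $r$ which is $O(t^s)$ together with each of its $r$-derivatives. The functions $\ell,S,\Lambda$ extend holomorphically to $\lambda\in\Omega_m$.

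**Proposition 2.3.** *Let $j<\infty$ and $m\ge1$. On $\Omega_m$, the function $W_m$ is a nonvanishing holomorphic multiple of $1-e^{2i(\Phi_m-\pi\vartheta)}$, where*
$$
\Phi_m(\lambda)=S(\lambda,m)+\tfrac i2\Lambda(\lambda,m)+e_m(\lambda).
$$
*The remainder $e_m$ is holomorphic, does not depend on the choice of $M$ and $\varepsilon$, and is $O(t^{-1}\log t)$.*

**Proposition 2.4.** *Let $j\le\infty$, and let $\varepsilon$ be sufficiently small in terms of $f$ and $M$. If $\lambda\in\Omega$, and either $m=0$ or $m\ge(1-\varepsilon)t$, then $W_m(\lambda)\ne0$.*

Both propositions rest on a description of $\psi$ in the classically allowed region. Put $A=4e^\pi f(-R)$, and fix $R_1\ge R+2$ with $f(1-R_1)\ge4A$. For $m\le At$, let $r_0$ be the largest $r\le0$ with $m\le(1-\varepsilon)tf(r)$. Then $r_0\ge-R_1$.

**Lemma 2.5.** *If $\lambda\in\Omega$ and $0\le m\le At$, then on $\mathcal I=[-R_1-1,r_0]$ we have $\psi\ne0$ and $p=-i\kappa+\mathcal O(1)$.*

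*Proof.* Let $\mathcal I_0=[-R_1-1,-R_1]$. Near $\mathcal I_0$ the function $f$ is affine, and $p=-\lambda f\,(H'/H)(\lambda f/|a|)$, where $H=H^{(1)}_{m/|a|}$. For complex $r$ within distance $1$ of $\mathcal I_0$ we have
$$
\operatorname{Re}(\lambda f)\ge4At-O(\log t)\ge\max\{4|a|,2m\}.
$$
By Lemma A.1(b), $p$ is holomorphic there and $|p+i\lambda f|\le|\lambda f|/2$. Cauchy's estimates give
$$
p=\mathcal O(t),\qquad \operatorname{Im}p\le0\qquad\text{on }\mathcal I_0. \tag{2.3}
$$

On $\mathcal I$ we have $\kappa=\mathcal O(t)$, $\operatorname{Re}\kappa\ge t/C$ and $|\operatorname{Im}\kappa|\le C\log t$. Put $\mathcal E(q)=fq'+q^2+\kappa^2$, and define
$$
q_0=-i\kappa,\qquad q_{N+1}=q_N+\delta_N,\qquad \delta_N=-\mathcal E(q_N)/(2q_N).
$$
Then $\mathcal E(q_{N+1})=f\delta_N'+\delta_N^2$. By induction, $q_N=-i\kappa+\mathcal O(1)$ and $\mathcal E(q_N)=\mathcal O(t^{1-N})$. The difference $d=p-q_N$ solves
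$$
fd'+(p+q_N)d=-\mathcal E(q_N). \tag{2.4}
$$

On $\mathcal I_0$, (2.3) gives $d=\mathcal O(t)$ and $(p+q_N)^{-1}=\mathcal O(t^{-1})$. By (2.4), a bound $d=\mathcal O(t^s)$ therefore improves to $d=\mathcal O(t^{s-1})+\mathcal O(t^{-N})$. Iterating, we get $d=\mathcal O(t^{-N})$ on $\mathcal I_0$.

To the right of $\mathcal I_0$, as long as $|d|\le1$, (2.4) gives
$$
|d|'\le C_1(\log t)|d|+C_Nt^{1-N}.
$$
Here $C_1$ is independent of $N$, provided $t$ is large in terms of $N$. By Gronwall's inequality, $|d|\le C_Nt^{C_2-N}$ with $C_2$ independent of $N$. If $N>C_2$, the bound $|d|<1$ therefore persists on all of $\mathcal I$, and in particular $\psi$ has no zero there.

Differentiating (2.4) gives $\partial_r^ld=O(t^{C_2-N+l})$. Since $N$ is arbitrary, the lemma follows. ∎

*Proof of Proposition 2.3.* Here $r_0=0$. On the whole line, put
$$
f_0=e^{-br},\qquad \phi_\pm=e^{br/2}I_{\pm i\mu}(me^{br}/b),\qquad p_\pm=f_0\phi_\pm'/\phi_\pm .
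$$
The functions $p_\pm$ solve (2.2) with $f_0$ in place of $f$, and they are described by Lemma A.2. Since $\phi=\pi(\phi_--\phi_+)/(2i\sinh\pi\mu)$ for $r\ge0$, evaluating $W_m$ at $r=0$ gives
$$
W_m=\frac{\pi\,\psi\,\phi_+\,(p-p_+)}{2i\sinh\pi\mu}\,(1-\mathcal F),\qquad \mathcal F=\frac{\phi_-}{\phi_+}\cdot\frac{p-p_-}{p-p_+}. \tag{2.5}
$$
At $r=0$ we have $p-p_+=-2i\kappa+O(1)$, so the factor in front of $1-\mathcal F$ does not vanish.

On $[-1,0]$ put $d=p-p_-$ and $\Sigma=p+p_-$. Subtracting the two Riccati equations, we find
$$
fd'+\Sigma d=F,\qquad F=-(f-f_0)\big(\lambda^2(f+f_0)+p_-'\big).
$$
By Lemmas 2.5 and A.2, $d=\mathcal O(t)$, $\Sigma^{-1}=\mathcal O(t^{-1})$ and $\Sigma(0)=-2i\kappa(0)+O(1)$. With $\mathcal D=-f\Sigma^{-1}\partial_r$, the equation reads $d=F/\Sigma+\mathcal Dd$. Hence, for every $N$,
$$
d=\sum_{l=0}^N\mathcal D^l(F/\Sigma)+O(t^{-N}). \tag{2.6}
$$

Now $F$ vanishes to order $j$ at $0$, and $F^{(j)}(0)=-2\beta\lambda^2+O(t)$. Take $N=j$. Only the term $l=j$ survives at $r=0$, so
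$$
d(0)=(-1)^j\Sigma(0)^{-j-1}F^{(j)}(0)+O(t^{-j})=\frac{2\beta\lambda^2}{(2i\kappa(0))^{j+1}}\big(1+O(t^{-1})\big).
$$
Since $e^{-\Lambda}=|\beta|\lambda^22^{-j-1}\kappa(0)^{-j-2}$, it follows that at $r=0$
$$
\frac{p-p_-}{p-p_+}=i^{-j}(\operatorname{sgn}\beta)\,e^{-\Lambda}\big(1+O(t^{-1})\big).
$$
Combining this with (A.2) gives $\mathcal F=e^{2iS-\Lambda-2\pi i\vartheta}\big(1+O(t^{-1}\log t)\big)$. We define $2ie_m$ to be the principal logarithm of the last factor. ∎

*Proof of Proposition 2.4.* If $m=0$, then at $r=0$ we have $p=-i\lambda+O(1)$ and $f\phi'/\phi=i\lambda+O(1)$, so $W_0\ne0$. Lemma 2.2 covers $m\ge At$. We may therefore assume that $(1-\varepsilon)t\le m\le At$ and $\operatorname{Im}\lambda\le0$. Then $m=(1-\varepsilon)tf(r_0)$.

*Step 1: $\psi$ remains outgoing almost up to the turning point.* Put $\eta=(t^2f^2-m^2)^{1/2}$, and define $r_1>r_0$ by $\eta(r_1)=t/\log^2t$. Since $f(r_1)\ge1/2$, we have $[r_0,r_1]\subset[-R_1,b^{-1}\log2]$. On this fixed interval $f$, $f'$, their reciprocals, and $f''$ are bounded, with derivatives taken one-sidedly at $0$.

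On $[r_0,r_1]$ we thus have
$$
|\kappa-\eta|\le Ct(\log t)/\eta,\qquad t/\eta\le C|\eta'|/t,\qquad \eta(r_0)\le C\sqrt\varepsilon\,t,
$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$, it follows that
$$
\int_{r_0}^{r_1}\frac{2|\operatorname{Im}\kappa|}f\,dr\le C'\sqrt\varepsilon\log t\le\frac14\log t . \tag{2.7}
$$

Put
$$
\rho=\frac{i\kappa+p}{i\kappa-p},\qquad \alpha=\frac{f\kappa'}{4i\kappa^2}=\frac{\lambda^2f^2f'}{4i\kappa^3}.
$$
By (2.2), $\rho'=2i\kappa\rho/f+\kappa'(1-\rho^2)/(2\kappa)$. Away from $r=0$, this can be written as
$$
(\rho+\alpha)'=\frac{2i\kappa}f(\rho+\alpha)+\alpha'-\frac{\kappa'}{2\kappa}\rho^2 .
$$
The function $\rho$ is continuous, and $\rho(r_0)=O(t^{-1})$ by Lemma 2.5. The quantities $\alpha$, $\alpha'$ and the possible jump of $\alpha$ at $0$ are all $O(t^{-1}\log^{10}t)$, and $\kappa'/\kappa=O(\log^4t)$.

As long as $|\rho|\le t^{-1/2}$, Duhamel's formula and (2.7) therefore give $|\rho|\le Ct^{-3/4}\log^{10}t$. By continuity this bound holds on all of $[r_0,r_1]$. Since $p=-i\kappa(1-\rho)/(1+\rho)$, we conclude that $\psi(r_1)\ne0$ and
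$$
p(r_1)=-i\eta(r_1)(1+o(1)). \tag{2.8}
$$

*Step 2: a solution that decays in the cusp carries little flux.* Suppose that $W_m(\lambda)=0$, so that $\psi$ is a multiple of $\phi$. Put
$$
w=f\psi',\qquad J=\operatorname{Im}(\bar\psi w),\qquad E=|w|^2+\operatorname{Re}(\kappa^2)|\psi|^2 .
$$
Both $J$ and $E$ tend to $0$ as $r\to\infty$. The equation $fw'=-\kappa^2\psi$ gives
$$
J'=-\operatorname{Im}(\lambda^2)f|\psi|^2,\qquad E'=-2\operatorname{Im}(\lambda^2)fJ+2\operatorname{Re}(\lambda^2)ff'|\psi|^2 .
$$
Since $\operatorname{Im}\lambda^2\le0$, we have $J\le0$, and so both terms of $E'$ are nonpositive. Therefore
$$
|J(r_1)|\le2Mt\log t\int_{r_1}^\infty f|\psi|^2dr,\qquad E(r_1)\ge t^2\int_{r_1}^\infty f|f'||\psi|^2dr. \tag{2.9}
$$

For $r\ge r_2:=b^{-1}\log4$ we have $\operatorname{Re}\kappa^2<0$. Hence
$$
(\operatorname{Re}\bar\psi w)'=\big(|w|^2-\operatorname{Re}(\kappa^2)|\psi|^2\big)/f\ge0 .
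$$
As $\bar\psi w\to0$ at infinity, $|\psi|$ is nonincreasing on $[r_2,\infty)$. Thus $\int_{r_2+1}^\infty f|\psi|^2\le C\int_{r_2}^{r_2+1}f|\psi|^2$. Since $|f'|\geq 1/C$ on $[r_1,r_2+1]$, (2.9) yields
$$
|J(r_1)|\le Ct^{-1}(\log t)E(r_1).
$$

On the other hand, (2.8) gives $|J|=(1+o(1))\eta|\psi|^2$ and $E=(2+o(1))\eta^2|\psi|^2$ at $r_1$. Therefore
$$
1\le C\eta(r_1)t^{-1}\log t=C/\log t,
$$
which is false for large $t$. ∎

*Proof of Theorem 1.* Apply Proposition 2.3 with $\varepsilon/2$ and $M+1$. Cauchy's estimates then give $e_m'=O(t^{-1}\log t)$ on $\Omega_m$. Also $\partial_\lambda\ell$ and $\partial_\lambda\Lambda$ are $O(t^{-1})$, and $\ell(t,m)\ge1/C$. Hence $\operatorname{Re}\Phi_m'\ge1/C$ on the convex set $\Omega_m$, and so
$$
|\Phi_m(\lambda)-\Phi_m(\lambda')|\ge|\lambda-\lambda'|/C,\qquad\lambda,\lambda'\in\Omega_m. \tag{2.10}
$$
Taylor's formula gives
$$
\Phi_m(t+iy)=S(t,m)+i\Big(\frac{y\,\ell(t,m)}b+\frac{\Lambda(t,m)}2\Big)+O\Big(\frac{\log^2t}t\Big). \tag{2.11}
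$$
The zeros of $W_m$ in $\Omega_m$ are the solutions of $\Phi_m\in\pi(\mathbb Z+\vartheta)$. They are simple because $\Phi_m'\neq0$.

(a) For $m\le(1-\varepsilon)t$ we have $|b\Lambda/(2\ell)|\le M_\varepsilon\log t$ for some constant $M_\varepsilon$. We use the facts above with the parameters $\varepsilon/2$ and $M_\varepsilon+1$. Put $\lambda^0=t-ib\Lambda/(2\ell)$ with $t=t_{m,k}$. By (2.11),
$$
\Phi_m(\lambda^0)=\pi(k+\vartheta)+O(t^{-1}\log^2t).
$$
By (2.10) and Rouché's theorem, the equation $\Phi_m=\pi(k+\vartheta)$ has a solution $\lambda_{m,k}$ within $O(t^{-1}\log^2t)$ of $\lambda^0$. Different values of $k$ give different solutions.

(b) Choose $\varepsilon$ so that Proposition 2.4 holds with the parameters $2\varepsilon$ and $M+1$. A resonance $\lambda$ in the stated region then has $1\le |m|<(1-2\varepsilon)t$, and we may take $m>0$. Thus $\Phi_m(\lambda)=\pi(k+\vartheta)$ for some $k\in\mathbb Z$.

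By (2.11), $S(t,m)=\pi(k+\vartheta)+o(1)$. Since $S(t,m)\ge t/C$, and $\partial_tS\ge1/C$ near $t$, it follows that $k\ge1$ and $t_{m,k}=t+o(1)$. So the pair $(m,k)$ occurs in (a). Finally, (2.10) with the parameters $\varepsilon/2$ and $\max\{M,M_\varepsilon\}+1$ gives $\lambda=\lambda_{m,k}$. ∎

*Proof of Theorem 2.* By Lemma 2.2, compact sets contain only finitely many resonances. By Theorem 1(b), it therefore suffices to consider the $\lambda_{m,k}$ with $m\le(1-\varepsilon)t$, each counted twice. Here $t=t_{m,k}$, and $\varepsilon$ is small and fixed. In this range,
$$
\ell=\log(2t/m)+O(m^2/t^2),\qquad \Lambda=j\log(c_0t)+O(m^2/t^2). \tag{2.12}
$$

(a) Since $\ell\le\log2t$ and $\Lambda\ge j\log t-C$, no limit exceeds $-bj/2$. That value is attained, by (1.3). Given $\sigma\in(0,1)$, let $m\to\infty$ and choose $k$ with $t_{m,k}=m^{1/(1-\sigma)}+O(1)$. Then (1.2) and (2.12) give $\operatorname{Im}\lambda_{m,k}\to-bj/(2\sigma)$.

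For (b) and (c), let $T_2$ be large, and let $h$ be continuous and increasing on $[T_2,\infty)$, with $1\le h(t)\le(1-\varepsilon)t$. Let $Q(h,T)$ be the number of pairs $(m,k)$ with $T_2\le t_{m,k}\le T$ and $m\le h(t_{m,k})$. We claim that
$$
Q(h,T)=\frac1{\pi b}\int_{T_2}^T\int_0^{h(t)}\ell(t,x)\,dx\,dt+O(T\log T). \tag{2.13}
$$
Indeed, for each $m\le h(T)$ the admissible values of $t$ form an interval. The number of $t_{m,k}$ in this interval is $(\pi b)^{-1}\int\ell(t,m)\,dt+O(1)$. We then sum over $m$. As $\ell(t,\cdot)$ is decreasing, the sum over $1\le m\le h(t)$ differs from the integral over $[0,h(t)]$ by at most $\int_0^1\ell(t,x)\,dx=O(\log t)$. This proves (2.13).

(b) Put $h_0(t)=2t(c_0t)^{-\sigma}$. By (1.2) and (2.12),
$$
\frac\ell\gamma\,(\gamma+\operatorname{Im}\lambda_{m,k})=\log\frac{h_0(t)}m+O\Big(\frac{m^2}{t^2}+\frac{\log^3t}t\Big).
$$
The remainder is bounded, so it can affect the sign only when $m$ is comparable to $h_0(t)$. In that case it is $O(t^{-2\sigma}+t^{-1}\log^3t)$.

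Put $h_\pm=h_0\pm C(t^{1-3\sigma}+1)$ with $C$ large. These functions are increasing for large $t$. The inequality $\operatorname{Im}\lambda_{m,k}\ge-\gamma$ follows from $m\le h_-(t)$, and it implies $m\le h_+(t)$. Hence
$$
2Q(h_-,T-1)-C\le N_\gamma(T)\le2Q(h_+,T+1)+C .
$$
By (2.12),
$$
\int_0^{h_\pm(t)}\ell(t,x)\,dx=2c_0^{-\sigma}t^{1-\sigma}\big(\sigma\log(c_0t)+1\big)+O\big((t^{1-3\sigma}+1)\log t\big).
$$
Inserting this into (2.13) proves (b).

(c) Decrease $\varepsilon$ so that $\operatorname{sech}s<1-\varepsilon$. By (1.2), the inequality $\operatorname{Im}\lambda_{m,k}\ge-M\log\operatorname{Re}\lambda_{m,k}$ takes the form $\ell\ge s+O(1/\log t)$. We argue as in (b), with $h_\pm=t(\operatorname{sech}s\pm C/\log t)$, and use
$$
\int_0^{t\operatorname{sech}s}\ell(t,x)\,dx=t\big(s\operatorname{sech}s+\arcsin(\operatorname{sech}s)\big).
$$
This proves (c). ∎

## 3. Smooth nontrapping surfaces

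*Proof of Theorem 3.* (a) By Lemma 2.2 and Proposition 2.4, it suffices to treat large $t$ and $1\le m<(1-\varepsilon)t$. The derivations of (2.5) and (2.6) did not use $j<\infty$. Now $F$ vanishes to infinite order at $0$, so $p(0)-p_-(0)=O(t^{-N})$ for every $N$. For $-\gamma\le\operatorname{Im}\lambda\le0$, (A.2) gives $|\phi_-(0)/\phi_+(0)|\le Ct^{2\gamma/b}$. Thus $\mathcal F=o(1)$, and $W_m\ne0$.

(b) We use only the mode $m=1$. First we note that Theorem 1(a) remains true for this mode when the conic end is replaced by $f=e^{-br}$ for $r\le-R$. In that case $\psi=\phi_-$ for $r\le-R$, since $\phi_-$ is the solution that is square integrable near $-\infty$ when $\operatorname{Im}\lambda>0$. Lemma A.2 then gives (2.3). This is the only property of the left end used in the proofs of Lemma 2.5, Proposition 2.3 and Theorem 1(a).

The set $\mathcal U$ is open in a Fréchet space, so it is a Baire space. For integers $n>b$, let $\mathcal U_n$ consist of those $h\in\mathcal U$ for which the Wronskian $W_1$ of $f=f_*+h$ has a zero in the open set
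$$
V_n=\{\operatorname{Re}\lambda>n,\ \operatorname{Im}\lambda>-\omega(\operatorname{Re}\lambda)\}.
$$
It suffices to show that each $\mathcal U_n$ is open and dense.

The pair $(\psi,w)=(\psi,f\psi')$ solves
$$
\psi'=w/f,\qquad w'=(f^{-1}-\lambda^2f)\psi,
$$
with data at $-R$ that do not depend on $h$. Hence $W_1$ depends continuously on $h$ in the supremum norm, locally uniformly in $\lambda$. By Rouché's theorem, a zero in $V_n$ persists under uniformly small perturbations of the profile supported in $[-R,0]$. This is true whether or not the profiles are smooth. In particular, $\mathcal U_n$ is open.

For density, fix $h\in\mathcal U$ and $N\ge1$, and put $j=N+1$. Take $\chi\in C_c^\infty((-R/2,R/2))$ equal to $1$ near $0$, and set
$$
h_\delta=h+\delta\,\chi(r)\,r^j\,\mathbf 1_{r<0}.
$$
For small $\delta>0$, the function $h_\delta$ is close to $h$ in $C^N$. The profile $f_*+h_\delta$ has negative derivative, and its first jump is of order $j$. By (1.3), its Wronskian $W_1$ has zeros with $\operatorname{Re}\lambda\to\infty$ and $\operatorname{Im}\lambda\to-bj/2$. Since $\omega\to\infty$, one of these zeros lies in $V_n$.

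Translate $h_\delta-h$ slightly to the left and mollify it. This produces elements of $\mathcal U$ arbitrarily close to $h_\delta$ in $C^N$. By persistence of the zero, those that are close enough belong to $\mathcal U_n$. As $N$ and $\delta$ are arbitrary, $\mathcal U_n$ is dense. ∎

## Appendix A. Uniform estimates for Bessel functions

We use only the standard identities and fixed order asymptotics of [AS, §§9.1, 9.2, 9.6, 9.7], together with Stirling's formula.

**Lemma A.1.** *Let $H=H_n^{(1)}$ with $n\ge0$, and let $\operatorname{Re}z>0$.*

*(a) If $n\ge\max\{1,2e^\pi|z|\}$, then $H(z)\ne0$ and $|zH'(z)/H(z)+n|\le n/2$.*

*(b) If $\operatorname{Re}z\ge\max\{4,2n\}$, then $H(z)\neq0$ and $|H'(z)/H(z)-i|\le1/2$.*

*Proof.* (a) Write $\arg z=\pi/2-s_1$ with $0<s_1<\pi$, and put $y=e^{s_1}|z|\le n/2$. The path $\zeta(s)=iye^{-(1+i)s}$, $0\le s\le s_1$, joins $iy$ to $z$. Along it, $D=\zeta H'(\zeta)/H(\zeta)+n$ solves
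$$
dD/ds=-(1+i)(2nD-D^2-\zeta^2).
$$
As $H(iy)$ is a constant multiple of $K_n(y)$, we have $D(0)=-yK_{n-1}(y)/K_n(y)$. Since $0<K_{n-1}\le K_n$, this gives $|D(0)|\le n/2$. Wherever $|D|=n/2$, we have
$$
\tfrac{d}{ds}|D|\le-n^2+\sqrt2\,n^2/2<0.
$$
So the bound $|D|\le n/2$ persists, and $H$ cannot vanish on the path.

(b) The function $D=H'/H-i$ tends to $0$ at $z+i\infty$. Descending the vertical line from there to $z$ at unit speed, we have
$$
dD/ds=-2D+i\big(D^2+(i+D)/\zeta-n^2/\zeta^2\big),
$$
where $\zeta$ is the moving point. Wherever $|D|=1/2$, we get $\frac d{ds}|D|\le-1+\frac14+\frac38+\frac14<0$. We conclude as in (a). ∎

**Lemma A.2.** *Let $m\ge1$ and $\lambda\in\Omega_m$. On any fixed compact subinterval of $(-\infty,0]$, the functions $\phi_\pm$ do not vanish, and*
$$
p_\pm=\pm i(\lambda^2f_0^2-m^2)^{1/2}+\mathcal O(1). \tag{A.1}
$$
*Moreover,*
$$
\phi_-(0)/\phi_+(0)=ie^{2iS(\lambda,m)}\big(1+O(t^{-1}\log t)\big). \tag{A.2}
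$$

*Proof.* Put $\tau=\operatorname{Re}\mu$, and note that $b\mu=\lambda+O(t^{-1})$. For $\nu=\pm i\mu$, write
$$
I_\nu(x)=\frac{(x/2)^\nu}{\Gamma(1+\nu)}\,G_\pm(x),
$$
where $G_\pm$ is even and entire, with $G_\pm(0)=1$. The function $y=xG_\pm'/G_\pm=\sum_{l\ge1}y_lx^{2l}$ solves $xy'+2\nu y+y^2=x^2$. That is,
$$
2(l+\nu)y_l=\delta_{l1}-\sum_{0<l'<l}y_{l'}y_{l-l'} .
$$
Since $|l+\nu|\ge\tau$, this series is majorized by the solution $Y=\tau-\sqrt{\tau^2-x^2}$ of $2\tau Y=x^2+Y^2$. So $G_\pm$ has no zeros in $|x|<\tau$, and $|y|\le Y(|x|)$ there.

Put $Z_\pm=xI_\nu'/I_\nu=\nu+y$ and $\xi=\mu(1-x^2/\mu^2)^{1/2}$. The binomial series gives $|\xi-\mu|\le Y(|x|)$. Hence both $\pm\operatorname{Im}Z_\pm$ and $\operatorname{Re}\xi$ are at least $\sqrt{\tau^2-|x|^2}$. Bessel's equation reads
$$
Z_\pm\mp i\xi=-\frac{xZ_\pm'}{Z_\pm\pm i\xi}.
$$
We work on discs $|x|\le(1-\delta)\tau$, with $\delta>0$ fixed but arbitrary. By Cauchy's estimates, the right side is $O(1)$. Substituting this bound back into the right side gives
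$$
Z_\pm=\pm i\xi-\frac{x\xi'}{2\xi}+O(\tau^{-1}). \tag{A.3}
$$
We have $p_\pm=bf_0\,(\frac12+Z_\pm(x))$ with $x=me^{br}/b\le(1-\varepsilon/2)\tau$, and $\partial_r=bx\partial_x$. So (A.1) follows from (A.3) and Cauchy's estimates.

By (A.3), $Z_--Z_++2i\xi=O(\tau^{-1})$. This function vanishes at $0$, so it is $O(|x|\tau^{-2})$ by the Schwarz lemma. Integrating against $dx/x$, we obtain
$$
\begin{aligned}
\log\frac{G_-(x)}{G_+(x)}&=-2i\int_0^x(\xi(s)-\mu)\frac{ds}s+O(\tau^{-1})\\
&=-2i\Big(\xi-\mu-\mu\log\frac{\mu+\xi}{2\mu}\Big)+O(\tau^{-1}).
\end{aligned}
$$
Stirling's formula gives $\Gamma(1+i\mu)/\Gamma(1-i\mu)=ie^{2i\mu(\log\mu-1)}(1+O(\tau^{-1}))$. Therefore
$$
\frac{I_{-i\mu}(x)}{I_{i\mu}(x)}=i\exp\Big(2i\Big(\mu\log\frac{\mu+\xi}x-\xi\Big)\Big)\big(1+O(\tau^{-1})\big).
$$
At $x=m/b$ the exponent equals $2iS(b\mu,m)=2iS(\lambda,m)+O(t^{-1}\log t)$. This proves (A.2). ∎
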